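\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A sharp criterion for blow-up at an integer source]{A sharp criterion for blow-up in the Liouville equation with a singular source of integer multiplicity}
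\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the problem
$$-\Delta u=\la a(x)e^u-4\pi N\de_0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega$$
has solutions with $\la ae^u\to8\pi(N+1)\de_0$ as $\la\to0^+$. Here $\Omega\ni0$ is any smooth bounded planar domain, $a$ is any positive smooth function and $N$ is any positive integer. From the derivatives of order at most $N+1$ of $a$ and of the regular part of the Green function we build a complex number $\Gamma$ and a threshold $\Lambda\in[0,+\infty]$. Such solutions exist if $|\Gamma|<\Lambda$ and do not exist if $|\Gamma|>\Lambda$. In particular, for $N\ge2$ the single condition $\Delta\log a(0)\ne0$ is sufficient. The condition on $\nabla a(0)$ imposed in earlier work is not needed.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35J61, 35B44, 35J25

\noindent{\bf Keywords:} singular Liouville equation, quantized singularity, blow-up, finite-dimensional reduction, Pohozaev identity
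\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain with $0\in\Omega$. The subject of this paper is the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}-\Delta u&=\la a(x)e^u-4\pi N\de_0&&\text{in }\Omega,\\ u&=0&&\text{on }\pa\Omega,\end{aligned}\right.
\end{equation}
where $\la>0$ is small, $a\in C^\infty(\overline\Omega)$ is positive and $N\ge1$ is an integer. We write $\al=N+1$. We denote by $G$ the Dirichlet Green function of $-\Delta$ and by $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ its regular part. Equations of this type describe planar Euler flows with concentrated vorticity \cite{DEM1} and self-dual vortices \cite{BT1}. There $N$ is the multiplicity of a vortex, so integer values are the natural ones.

Blow-up away from the source is well understood; see \cite{BM,NS} for the asymptotic analysis and \cite{BP,DKM,EGP} for constructions. If instead the mass is bounded and the origin is the only blow-up point, then by \cite{BT1}
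\begin{equation}\label{conc}
\la ae^{u}\to8\pi(N+1)\de_0\quad\text{as measures on }\overline\Omega .
\end{equation}
We say that a sequence of solutions with $\la\to0$ \emph{concentrates at $0$} if \eqref{conc} holds, and that it is \emph{simple} if $|x|^2\la ae^u$ is uniformly bounded. For non-integer $N$ such solutions were constructed by Esposito \cite{E}. For integer $N$ the limit problem has an additional complex parameter \cite{PT}, which must be adjusted, and the mass may also split into $N+1$ bubbles collapsing at the source \cite{BT2,KL}. Restrictions on such non-simple sequences are studied in \cite{WZ1,WZ2,DWZ0}, and examples of them appear in \cite{DW,DWZc}.

Del Pino, Esposito and Musso \cite{DEM1} obtained concentration for $a\equiv1$ and integer $N$ by letting the source move with $\la$. For a fixed source, D'Aprile \cite{D} proved existence for $N\geq2$ under the two conditions
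\begin{equation}\label{old}
\nabla a(0)+4\pi(N+2)a(0)\nabla_xH(0,0)=0,\qquad \Delta a(0)\ne16\pi^2(N+2)^2a(0)|\nabla_xH(0,0)|^2,
\end{equation}
and for $N=1$ under symmetry assumptions. The most recent results are due to D'Aprile, Wei and Zhang and concern the unit disc with $\nabla a(0)=0$. In \cite{DWZ1} they show that, for $N=1$ and $D^2a(0)$ invertible, concentration occurs if and only if $\det D^2a(0)>0$; they point out that their proof of necessity fails for $N\ge2$. In \cite{DWZ2} they give higher-order sufficient conditions for every $N$, assuming that the first nonzero iterated Laplacian $\Delta^ja(0)$ is accompanied by the vanishing of all derivatives of $a$ of order $1,\dots,j$.

We give a criterion that applies to every domain, every potential and every $N$. Identify $\R^2$ with $\C$, let $\pa=\frac12(\pa_1-i\pa_2)$, and set
\begin{equation}\label{Gamma}
\cV(x)=\frac{a(x)}{a(0)}\,e^{4\pi(N+2)(H(x,0)-H(0,0))},\qquad \gamma_k=\frac{\pa^k\cV(0)}{k!},\qquad \Gamma=\gamma_{N+1}.
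\end{equation}
Near $0$ we introduce the conformal coordinate
\begin{equation}\label{z}
z=x\Big(\sum_{k=0}^N\frac{\al\gamma_k}{\al-k}\,x^k\Big)^{-1/\al}=x+O(x^2).
\end{equation}
For $j,l\ge1$ let $q_{jl}$ be the coefficient of $z^j\bar z^l$ in the Taylor series of $\log a$, with the convention $q_{jj}=0$ if $j$ is not an integer. Put
$$m=\min\{j+l:\ q_{jl}\ne0\},\qquad m^*=\min\{2j:\ q_{jj}\ne0\},$$
so that $2\le m\le m^*\le+\infty$. Note that $q_{11}=\frac14\Delta\log a(0)$ and that $m-2$ is the order of vanishing of $\Delta\log a$ at $0$. The threshold is
\begin{equation}\label{Lambda}
\Lambda=\begin{cases}+\infty&\text{if }\min\{m^*,2m\}<\al,\\[1mm] \frac12|q_{\frac\al2\frac\al2}|&\text{if }m^*\ge\al\text{ and }2m>\al.\end{cases}
\end{equation}
The remaining case $m^*\ge\al=2m$ can occur only for odd $N\ge5$. In that case $\Lambda$ is the finite positive number defined in \eqref{Lambda2} below. In all cases $\Gamma$ and $\Lambda$ depend only on the derivatives of $a$ and $H(\cdot,0)$ at $0$ of order at most $N+1$.

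\begin{thm}\label{th1} Let $N\ge1$.
\begin{enumerate}
\item[(i)] If $|\Gamma|<\Lambda$, then for every small $\la>0$ problem \eqref{eq} has a solution $u_\la$. This family concentrates at $0$, is simple, and $u_\la\to4\pi(N+2)G(\cdot,0)$ locally uniformly in $\overline\Omega\setminus\{0\}$.
\item[(ii)] If $|\Gamma|>\Lambda$, then no sequence of solutions of \eqref{eq}, simple or not, concentrates at $0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1} If $N\ge2$ and $\Delta\log a(0)\ne0$, the conclusion of Theorem \ref{th1}\,(i) holds in every domain. More generally, it holds for all $N\ge 2k+4$ if $\Delta\log a$ vanishes at $0$ to finite order $k$.
\end{cor}

Under the first condition in \eqref{old}, the second one says exactly that $\Delta\log a(0)\neq0$. So Corollary \ref{cor1} removes the first hypothesis from the main theorem of \cite{D}.

\begin{cor}\label{cor2} Let $N=1$. Solutions concentrating at $0$ exist if
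$$\sqrt{(\cV_{x_1x_1}(0)-\cV_{x_2x_2}(0))^2+4\cV_{x_1x_2}(0)^2}<|\Delta\log a(0)|,$$
and do not exist if the opposite strict inequality holds.
\end{cor}

In the disc with $\nabla a(0)=0$ this is the criterion of \cite{DWZ1}. Likewise, the sufficient conditions of \cite{DWZ2} with $2j\le N+1$ imply $|\Gamma|<\Lambda$. Our analysis also determines the shape of concentrating sequences.

\begin{thm}\label{th2} Assume $\min\{m^*,\al\}<2m$, which always holds if $N\le4$ or $\Delta\log a(0)\ne0$. If $|\Gamma|\ne\Lambda$, every sequence concentrating at $0$ is simple. If moreover $m^*<\al$, its limit profile is radial.
\end{thm}

Theorem \ref{th1} does not decide the equality case $|\Gamma|=\Lambda$; some existence results with $\Gamma=\Lambda=0$ can be found in \cite{DWZ2}. No criterion based on derivatives of order at most $N+1$ can decide it in general.

\begin{prop}\label{border} Let $N\ge2$ and let $\Omega$ be the unit disc. Solutions concentrating at $0$ exist for $a\equiv1$ and do not exist for $a=\exp(2|x|^2\Re x^{N+1})$.
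\end{prop}

\begin{rmk} In \cite{DWZ1,DWZ2} the condition $\nabla a(0)=0$ is described as necessary for blow-up in the disc, with reference to a theorem of Wei and Zhang on non-simple sequences. It is not necessary. For $a=1+x_1/2$ we have $\Gamma=0<\Lambda$ for every $N$, so Theorem \ref{th1}\,(i) applies. That the first condition in \eqref{old} is not necessary can also be seen directly. If $\varphi$ maps $\Omega$ conformally onto the disc, $\varphi(0)=0$ and $a=|\varphi'|^2$, the explicit radial solutions can be transplanted to $\Omega$, although $\gamma_1=-N\varphi''(0)/(2\varphi'(0))$.

We use none of the vanishing theorems for non-simple sequences. In fact the one for the gradient, in the form quoted in \cite[Theorem A]{WZ2}, appears to need a further hypothesis. For $0<\mu_k\ll|b_k|\to0$ the functions $\log\big(8\mu_k^2(\mu_k^2+|x^\al(1+x)-b_k|^2)^{-2}\big)$ solve $-\Delta v=|x|^{2N}Ve^v$ in $|x|<\frac14$ with $V=|\al+(\al+1)x|^2$, and they blow up non-simply. The harmonic extension of their boundary oscillation tends to $\phi=-4\log|1+x|$, and $\pa(\log V+\phi)(0)=-N/\al\neq0$.
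\end{rmk}

Existence is proved by a finite-dimensional reduction, as in \cite{DEM1,D,DWZ2}, but with the bubble written in the coordinate $z$. This removes the harmonic part of $\log\cV$ up to order $N$, and $\Gamma$ is the first coefficient that cannot be removed. A quantity of this type already locates the source in \cite{DEM1}. When $2m\le\min\{m^*,\al\}$ the reduced energy contains a nonlocal quadratic term, and we must show that this term cannot be cancelled.

Non-existence rests on an exact relation among $N+1$ singular moments of the solution. It is a variable-coefficient form of the classical condition for the absence of logarithms at an apparent singularity of a Fuchsian equation (see for instance \cite{EGT}). For $N=1$ it corresponds to the Pohozaev identities of \cite{DWZ1}. We combine it with estimates that are uniform across the simple and non-simple regimes.

The paper is arranged as follows. Section 2 rewrites the problem and states the results in terms of a reduced energy. Sections 3 and 4 contain the linear theory and the reduction. Section 5 analyses arbitrary concentrating sequences, and Section 6 completes the proofs. Appendix A treats the quadratic term.

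\section{Preliminaries and statement of the main results}

We denote by $D_r$ the disc of radius $r$ centred at $0$, and by $\chi$ a smooth radial cut-off with $0\le\chi\le1$, equal to $1$ in $D_1$ and to $0$ outside $D_2$. We set
$$m_0=\min\{m,\al\},\qquad \kappa=\min\{m^*,2m,\al\},\qquad \Gamma_\kappa=\begin{cases}\Gamma&\text{if }\kappa=\al,\\0&\text{if }\kappa<\al.\end{cases}$$

By means of a cut-off we extend \eqref{z} to a diffeomorphism of the plane. Let $\Phi$ be its inverse and $\Omega'=\Phi^{-1}(\Omega)$. Fix $r>0$ such that $\overline{D_{4r}}\subset\Omega'$ and $\Phi$ is conformal in $D_{4r}$. The kernel
$$\tilde H(z,z')=G(\Phi(z),\Phi(z'))+\frac1{2\pi}\log|z-z'|$$
is symmetric and satisfies $-C(1+|\log|z-z'||)\le\tilde H\le C$. On $\Omega'\times D_{3r}$ it is bounded and harmonic in $z'$.

A function $u$ solves \eqref{eq} if and only if $v=u+4\pi NG(\cdot,0)$ is the Green potential of the measure $\la ae^u\,dx$. In the variable $z$ this measure has density
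$$\nu(z)=c_0\la|z|^{2N}e^{Q(z)-8\pi\al\tilde H(z,0)+v},$$
where $c_0>0$ is a constant and $Q$ is a bounded smooth function with $Q(0)=0$. Near $0$,
$$Q=\log\cV+2\log\Big|\frac{dx}{dz}\Big|+2(\al+1)\log\Big|\frac zx\Big|.$$
Let $T(x)=\sum_{k=0}^N\gamma_kx^k$. Differentiating $z^{-\al}$ in \eqref{z} gives $z^{-\al-1}dz=T(x)x^{-\al-1}dx$, so $Q=\log(\cV/|T|^2)$. The holomorphic part of the Taylor series of $\cV$ is $T+\Gamma x^\al+\cdots$, and $Q-\log a$ is harmonic near $0$. Hence
\begin{equation}\label{Q}
Q(z)=2\Re(\Gamma z^\al)+\sum_{j,l\ge1,\ j+l\le\al}q_{jl}z^j\bar z^l+O(|z|^{\al+1}).
\end{equation}

For $\de>0$ let $g(y)=\de^2\nu(\de y)$, extended by $0$, and put
$$M=\int g,\qquad Ig(y)=-\frac1{2\pi}\int\log|y-y'|\,g(y')\,dy'.$$
Then \eqref{eq} is equivalent to
\begin{equation}\label{int}
g=\mathbf 1_{\Omega'/\de}\,|y|^{2N}\exp\big(\ell+Ig+(Q+h_g)(\de y)\big),
\end{equation}
where, with $\tilde H_0(z,z')=\tilde H(z,z')-\tilde H(0,z')$,
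$$h_g(z)=\int_{\Omega'/\de}\tilde H_0(z,\de y')g(y')\,dy'-8\pi\al\tilde H_0(z,0).$$
The constant $\ell$ is related to $\la$ by
\begin{equation}\label{lam}
\log\la=\ell+\Big(\frac M{2\pi}-2\al\Big)\log\de-\int\tilde H(0,\de y)g\,dy+8\pi\al\tilde H(0,0)-\log c_0 .
\end{equation}

We shall use the space, the weight and the norm
$$Y=L^2(\R^2,(1+|y|)^3dy),\qquad \omega(y)=|y|^{2N}(1+|y|)^{-4\al+\frac14},\qquad |h|_*=\sup_{\Omega'}\frac{|h(z)|}{|z|}.$$
The function $(1+|y|)^k\omega$ is integrable for $k<2\al-\frac14$ and belongs to $Y$ for $k<2\al-\frac34$. By the Cauchy--Schwarz inequality, $|If(y)|\le C\|f\|_Y\log(2+|y|)$.

\begin{lemma}\label{h} The function $h_g$ is harmonic in $D_{3r}$, vanishes at $0$, and $|h_g-h_{g'}|_*\le C\|g-g'\|_Y$. If $g\geq0$, $M\le C$ and $g\le C\omega$ for $|y|\ge4$, then
\begin{equation}\label{hest}
|h_g|_*\le C\Big(|M-8\pi\al|+\sum_{j=1}^N\de^j\Big|\int y^jg\Big|+\de^\al\Big).
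\end{equation}
\end{lemma}

\begin{proof} By harmonicity it suffices to estimate sup norms. The region $|\de y'|>2r$ contributes at most $C\de^{-1}\|g\|_{L^2(|y|>2r/\de)}$. This is $O(\de^{1/2}\|g\|_Y)$ in general, and $O(\de^{2\al-1/4})$ if $g\le C\omega$ there. For $|z'|\le2r$ the kernel is bounded, which gives the Lipschitz estimate. Moreover
$$\tilde H_0(z,z')=\tilde H_0(z,0)+\Re\sum_{j=1}^Nc_j(z)z'^j+O(|z'|^\al)$$
with bounded $c_j$, which gives \eqref{hest}.
\end{proof}

The bubbles of the limit problem \cite{PT} are
$$g_{\mu,b}=2\Delta\log\Psi_{\mu,b}=\frac{8\al^2\mu^2|y|^{2N}}{\Psi_{\mu,b}^2},\qquad \Psi_{\mu,b}=\mu^2+|y^\al-b|^2,\qquad \mu>0,\ b\in\C .$$
They satisfy $Ig_{\mu,b}=-2\log\Psi_{\mu,b}$. For $\mu=0$ and $b\ne0$ we let $g_{0,b}=2\Delta\log\Psi_{0,b}=8\pi\sum_{\beta^\al=b}\de_\beta$. We write $\av{\varphi}_{\mu,b}=\frac1{8\pi\al}\int\varphi\,g_{\mu,b}$. In the variable $\zeta=y^\al$ this is the average with respect to
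\begin{equation}\label{push}
\frac{\mu^2\,d\zeta}{\pi(\mu^2+|\zeta-b|^2)^2}\qquad(\text{or to }\de_b\text{ if }\mu=0).
\end{equation}
The index $\mu$ is omitted when $\mu=1$.

We call a function \emph{invariant} if it is unchanged by the rotation $y\mapsto e^{2\pi i/\al}y$. We set $\Pi f=f-\frac1\al\sum_{k=0}^{N}f(e^{2\pi ik/\al}\,\cdot)$ and call $f$ \emph{twisted} if $\Pi f=f$. The product of a twisted function and an invariant one has zero integral. The monomial $y^j\bar y^l$ is twisted if $\al\nmid j-l$.

If $\kappa=2m$, the real polynomial $q(y)=\sum_{j+l=m}q_{jl}y^j\bar y^l$ is twisted, because $m<m^*$ and $m<\al$. We shall see that there is a unique bounded twisted solution $\phi_{\mu,b}$ of
\begin{equation}\label{phi}
-\Delta\phi=g_{\mu,b}(\phi+q)\quad\text{in }\R^2 .
\end{equation}
The \emph{reduced energy} is
\begin{equation}\label{E}
E(\mu,b)=q_{\frac\kappa2\frac\kappa2}\av{|y|^\kappa}_{\mu,b}+\tfrac12\av{q(\phi_{\mu,b}+q)}_{\mu,b},\qquad E(b)=E(1,b),
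\end{equation}
where the second term is present only if $\kappa=2m$. Whenever $\kappa=\al$ we set
\begin{equation}\label{Lambda2}
\Lambda=\sup_{b\in\C}|\pa_bE(b)| .
\end{equation}
For $2m>\al$ this agrees with \eqref{Lambda}. Indeed, by \eqref{push}, $\pa_b\av{|\zeta|}_b=\frac12\av{\bar\zeta/|\zeta|}_b$, whose modulus is less than $\frac12$ and tends to $\frac12$ as $b\to\infty$.

Theorem \ref{th1} will follow from the next two statements.

\begin{thm}\label{main1} Suppose $|\pa_bE|>|\Gamma_\kappa|$ on a circle $|b|=R$. Then for every small $\la$ there are $\de\asymp\la^{1/(2\al)}$, $b\in D_R$ and a solution of \eqref{int}--\eqref{lam} with $g\le C\omega$ and $\|g-g_b\|_Y\le C\de^{m_0}$.
\end{thm}

\begin{thm}\label{main2} Let $\kappa=\al$. Then $\Lambda<+\infty$, and $|\Gamma|\le\Lambda$ if some sequence of solutions concentrates at $0$.
\end{thm}

\section{Analysis of the linearized operator}

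Let
$$Z=\pa_b\log g_b=\frac{2\,\overline{(y^\al-b)}}{1+|y^\al-b|^2},\qquad Z_0=\frac{1-|y^\al-b|^2}{1+|y^\al-b|^2}.$$
By \cite{DEM2}, the bounded solutions of $-\Delta\phi=g_b\phi$ in $\R^2$ are the linear combinations of $Z_0$, $\Re Z$ and $\Im Z$. All of them are invariant. We have $\int g_bZ=\int g_bZ_0=0$, $I(g_bZ)=Z$ and $I(g_bZ_0)=Z_0+1$. So, for $f\in Y$, $\ell'\in\R$ and $\phi=\ell'+If$, Fubini's theorem gives
\begin{equation}\label{green}
\int g_b\phi Z=\int fZ,\qquad \int g_b\phi Z_0=\int f(Z_0+1).
\end{equation}

The Lagrange multiplier will be a perturbation of the potential. For $t\in\C$ put
$$p_t(y)=2\Re(ty^\al)\chi(y/R_0),\qquad S_b(t)=\av{p_tZ}_b=\pa_b\av{p_t}_b .$$
Since $\av{2\Re(ty^\al)}_b=2\Re(tb)$, the real-linear map $S_b$ tends to the identity as $R_0\to\infty$, uniformly for bounded $b$. We fix $R>0$, and then $R_0$ such that $|S_b(t)-t|\le|t|/2$ for $|b|\le R$. In this section and the next, constants may depend on $R$ and $R_0$. For $X=(f,\ell',t)\in Y\times\R\times\C$ and $\phi=\ell'+If$, define
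$$\cL X=\Big(f-g_b(\phi+p_t),\ \int fZ_0,\ \int fZ\Big).$$

\begin{prop}\label{inv} $\cL$ is an automorphism of $Y\times\R\times\C$, and $\|\cL^{-1}\|\le C$ for $|b|\le R$.
\end{prop}

\begin{proof} The map $f\mapsto g_bIf$ is compact in $Y$, so $\cL$ is a compact perturbation of the identity. It depends smoothly on $b$, so it suffices to prove injectivity.

Let $\cL X=0$. Testing $f=g_b(\phi+p_t)$ with $Z$ and using \eqref{green} gives $S_b(t)=0$, so $t=0$. Testing with $Z_0$ then gives $\int f=0$. Hence $\phi$ is a bounded solution of $-\Delta\phi=g_b\phi$. Since $\int g_b\phi Z_0=\int g_b\phi Z=0$, we get $\phi=0$, and therefore $X=0$.
\end{proof}

Let $\kappa=2m$. The operator $\cL$ commutes with $(f,\ell',t)\mapsto(\Pi f,0,0)$. Hence
\begin{equation}\label{first}
\cL^{-1}(g_bq,0,0)=(f_1,0,0)\quad\text{with }f_1\text{ twisted.}
\end{equation}
As $\int f_1=0$, the function $\phi_b=If_1$ is a bounded twisted solution of \eqref{phi}, and it is smooth in $b$. It is unique because the bounded kernel is invariant. General $\mu>0$ follows by scaling.

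\begin{lemma}\label{rad} $E(b)$ depends only on $|b|$. If $\kappa=2m$, then $\pa_b\av{q(\phi_b+q)}_b=\av{Z(\phi_b+q)^2}_b$.
\end{lemma}

\begin{proof} The first term in \eqref{E} is clearly radial. Write $q=\sum q^{(n)}$, where $q^{(n)}$ is the monomial with $j-l=n$, and let $\phi^{(n)}$ be the corresponding solution of \eqref{phi}. By the rotation through $2\pi/\al$, we have $\av{q^{(n')}(\phi^{(n)}+q^{(n)})}_b=0$ unless $\al\mid n+n'$. As $|n+n'|<2m\le\al$, only the terms $n'=-n$ survive. These are unchanged under $(y,b)\mapsto(e^{i\theta}y,e^{i\al\theta}b)$.

Next put $\xi=\phi_b+q$. Then $\phi_b=I(g_b\xi)$ and $\pa_b\phi_b=I(g_b\pa_b\phi_b+g_bZ\xi)$. The symmetry of $I$ gives $\int g_bq\,\pa_b\phi_b=\int g_bZ\xi\phi_b$. Thus $\pa_b\int g_bq\xi=\int g_bZ\xi(q+\phi_b)$.
\end{proof}

\section{The nonlinear problem: a contraction argument}

We solve \eqref{int} with $p_t$ added to the exponent. Write $g=g_b+f$, $\ell=\log(8\al^2)+\ell'$ and $P(y)=(Q+h_g)(\de y)$, and impose $\int fZ_0=\int fZ=0$. The problem becomes
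\begin{equation}\label{fix}
\cL X=(\cN(X),0,0),\qquad \cN(X)=g_b\big(\mathbf 1_{\Omega'/\de}\,e^{\phi+p_t+P}-1-\phi-p_t\big).
\end{equation}

\begin{prop}\label{red} For small $\de>0$ and $|b|\le R$, problem \eqref{fix} has a solution $X$, continuous in $(\de,b)$, with $\|X\|\le C\de^{m_0}$ and $g\le C\omega$. Moreover
\begin{equation}\label{redeq}
S_b(t)=-\de^\kappa\big(\pa_bE(b)+\Gamma_\kappa\big)+O(\de^{\kappa+1}).
\end{equation}
\end{prop}

\begin{proof} {\em Step 1. Existence.} On a small ball $\|X\|\le\e_0$ we have
$$|\phi|+|p_t|\le C\|X\|\log(2+|y|)\le\tfrac14\log(2+|y|).$$
By Lemma \ref{h}, $|P|\le C\de|y|\le C$ in $\Omega'/\de$. Hence $|\mathbf 1_{\Omega'/\de}e^P-1|\le C\de|y|$ in $\R^2$. It follows that $\|\cN(0)\|_Y\le C\de$ and
$$|\cN'(X)\dot X|\le C(\e_0+\de|y|)\,\omega\log^2(2+|y|)\,\|\dot X\|.$$
So $\cL^{-1}(\cN(\cdot),0,0)$ is a contraction of the ball if $\e_0$ and $\de$ are small. Its fixed point is continuous in $(\de,b)$ and satisfies $g\le C\omega$.

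\smallskip
{\em Step 2. Size of the solution.} Put $\eta=\de^{m_0}+\de|h_g|_*$. By \eqref{Q},
$$|\mathbf 1_{\Omega'/\de}e^P-1|\le C\eta(1+|y|)^{m_0}.$$
Therefore $\|X\|\le C\|X\|^2+C\eta$, so $\|X\|\le C\eta$ if $\e_0$ is small. The equation now gives $|f|\le C\eta(1+|y|)^{m_0}\omega$. Since $\int g_b=8\pi\al$ and $\int y^jg_b=0$ for $1\le j\le N$, estimate \eqref{hest} yields $|h_g|_*\le C\eta$. Consequently
$$\eta+|h_g|_*+\|X\|\le C\de^{m_0}.$$

\smallskip
{\em Step 3. The reduced equation.} Testing \eqref{fix} with $Z$ and using \eqref{green}, we get
$$S_b(t)=-\frac1{8\pi\al}\int Z\cN(X).$$
Since $|Z|\le C(1+|y|)^{-\al}$, the region $|y|>r/\de$ contributes $O(\de^{2\al})$ to this integral and to those that follow. In $|y|<r/\de$ put $\xi=\phi+p_t+P$. Then $|\xi|\le C\de^{m_0}(1+|y|)^{m_0}$ and
$$\cN(X)=g_bP+O(\omega\xi^2)=g_b\big(P+\tfrac12\xi^2\big)+O(\omega|\xi|^3).$$
Twisted monomials integrate to zero against $Zg_b$. Hence the harmonic function $h_g$ contributes $O(\de^\al|h_g|_*)$, and by \eqref{Q} the term $g_bP$ contributes to $-S_b(t)$ the amount
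$$\de^\al\Gamma+\sum_{2j\le\al}\de^{2j}q_{jj}\,\pa_b\av{|y|^{2j}}_b+O(\de^{\al+1}).$$
If $\kappa<2m$, the quadratic term is $O(\de^{2m_0})=O(\de^{\kappa+1})$, and \eqref{redeq} follows.

If $\kappa=2m$, then $\cN(X)=\de^mg_bq+O(\de^{m+1})$ in $Y$. By \eqref{first},
$$\xi=\de^m(\phi_b+q)+O\big(\de^{m+1}(1+|y|)^{m+1}\big).$$
The quadratic term contributes $\frac12\de^{2m}\av{Z(\phi_b+q)^2}_b+O(\de^{2m+1})$, and the cubic term $O(\de^{3m})$. Now \eqref{redeq} follows from Lemma \ref{rad}.
\end{proof}

\section{Analysis of concentrating sequences}

Consider a sequence of solutions with $\nu_n\to8\pi\al\de_0$. Define $\rho_n\to0$ by $\int_{|z|>\rho_n}\nu_n=1$, and write \eqref{int} with $\de=\rho_n$. If $\kappa=\al=2m$, we allow $Q$ to be replaced in \eqref{int} by $Q+p_n$, where
\begin{equation}\label{pn}
p_n(z)=2\Re(s_nz^\al)\chi(z/r_n),\qquad r_n\to0,\quad r_n/\rho_n\to\infty,\quad s_nr_n^m\to0 .
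\end{equation}
Then $|\nabla^ip_n|=o(1)|z|^{m-i}$ for $i\le2$. In all other cases $p_n=0$. We drop the index $n$ and pass to subsequences without comment.

\begin{lemma}\label{tail} We have $\ell\le C$, and $g\le C\omega$ for $|y|\ge4$. Near any point that is not an atom of the weak limit of $g$, we have $|Ig|\le C$ and $g\le C|y|^{2N}$.
\end{lemma}

\begin{proof} We use the argument of \cite{BM}. The function $Q+p+h_g$ is bounded above in $\Omega'$ and bounded in $D_{3r}$. Write
$$\ell+Ig=\ell_1+\frac1{2\pi}\int\log\frac{1+|y'|}{|y-y'|}\,g(y')\,dy'.$$
The quotient is at least $(1+|y|)^{-1}$, so the bound on $\int_{D_1}g$ gives $\ell_1\le C$.

Let $R\ge2$, $y=R\hat y$, $y'=R\hat y'$ and $1\le|\hat y|\le4$. The region $|y'|\le1$ has mass $8\pi\al-1+o(1)$, so it contributes at most $-(4\al-\frac14)\log R+C$. The region $|y'|>1$ has mass $1$ and contributes at most
$$J(\hat y)=\frac1{2\pi}\int_{|y'|>1}\log\Big(1+\frac5{|\hat y-\hat y'|}\Big)g(y')\,dy'.$$
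By Jensen's inequality $e^J$ is bounded in $L^2(1\le|\hat y|\le4)$. Hence so is $R^2g(R\hat y)$, and therefore $J\le C$ for $2\le|\hat y|\le3$. This gives $g\le C\omega$ for $|y|\geq4$, and then $\ell\le C$. The last assertion follows in the same way, using a small disc of mass less than $1$.
\end{proof}

We now localize. Let $\hat g=\chi(\rho y/r)g$. The potential of $g-\hat g$ can be absorbed in $\ell$ and $h_g$. This replaces $h_g$ by a smooth function $\hat h$, harmonic in $D_r$, with $\hat h(0)=0$. By Lemma \ref{tail}, $\theta:=\|\hat h\|_{C^1(D_{2r})}$ is bounded by the right-hand side of \eqref{hest}, computed for $\hat g$. From now on we write $g$ for $\hat g$ and $M$ for its mass, and we set
$$P(y)=(Q+p+\hat h)(\rho y),\qquad K=\chi(\rho y/r)e^P,\qquad \psi=e^{-Ig/2},\qquad \eta=\rho^{m_0}+\rho\theta .$$
Then $\eta\to0$ and, for a bounded sequence of constants $\epsilon>0$,
\begin{equation}\label{loc}
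2\Delta\log\psi=g=Kg^\sharp,\qquad g^\sharp=8\al^2\epsilon^2|y|^{2N}\psi^{-2}.
\end{equation}
Moreover $P=O(\eta)$ in $C^2_{\rm loc}$, and
\begin{equation}\label{K}
|K-1|\le C\eta(1+|y|)^{m_0},\qquad |\nabla K|\le C\eta(1+|y|)^{m_0-1}.
\end{equation}
We introduce
$$\cD=y\pa_y^2-N\pa_y,\qquad \sigma=\frac{\cD\psi}{\psi},\qquad \mathfrak m=yK_y\,g^\sharp .$$
By \eqref{K}, $\|\mathfrak m\|_{L^1}\le C\eta$. For $y\ne0$ and $\zeta=y^\al$ we have $\cD\psi=\al^2y^{2N+1}\psi_{\zeta\zeta}$.

\begin{lemma}\label{iden} We have
\begin{equation}\label{sigma}
\sigma(y)=\frac1{8\pi}\int\frac{\mathfrak m(y')}{y-y'}\,dy',\qquad M(M-8\pi\al)=8\pi\int\mathfrak m .
\end{equation}
The moments $\sigma_k=-\frac1{8\pi}\int y^{-k}K_yg^\sharp$ and the numbers $\psi_k=\pa^k\psi(0)/k!$ satisfy
\begin{equation}\label{rec}
(k+1)(k-N)\psi_{k+1}=\sum_{i=0}^k\sigma_i\psi_{k-i},\qquad k=0,\dots,N .
\end{equation}
\end{lemma}

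\begin{proof} Put $F=\psi_y/\psi=\frac1{8\pi}\int\frac{g(y')}{y-y'}dy'$. Then
$$\sigma=y(F_y+F^2)-NF,\qquad F_{\bar y}=g/8,\qquad yg_y=(N-2yF)g+\mathfrak m.$$
Hence $\sigma_{\bar y}=\mathfrak m/8$. As $g$ has compact support, $y\sigma\to\frac M{8\pi}(\frac M{8\pi}-\al)$ at infinity. This proves \eqref{sigma}.

Since $\mathfrak m$ is smooth and $O(|y|^{2N+1})$ at $0$, we get $\sigma_k=\pa^k\sigma(0)/k!$ for $k\le N$. Now \eqref{rec} follows by comparing the coefficients of $y^k$ in $\cD\psi=\sigma\psi$.
\end{proof}

The next lemma recovers the description of the limit given in \cite{BT2,KL}.

\begin{lemma}\label{limit} There is $(\mu,b)\ne(0,0)$, with $\mu\geq0$, such that $\psi\to\Psi:=\Psi_{\mu,b}$ in $L^1_{\rm loc}$ and $g\rightharpoonup g_{\mu,b}$. Moreover
\begin{equation}\label{norm}
\int_{|y|>1}g_{\mu,b}\le1\le\int_{|y|\ge1}g_{\mu,b}.
\end{equation}
\end{lemma}

\begin{proof} By Lemma \ref{tail}, $g$ converges weakly to a measure of mass $8\pi\al$, and $\log\psi$ converges in $L^1_{\rm loc}$. Since $\psi$ is locally bounded, it converges in $L^1_{\rm loc}$ to some $\Psi\ge0$, and $\Psi/|y|^{2\al}\to1$ at infinity. By \eqref{sigma}, $\sigma\to0$ in $L^1_{\rm loc}$, so $\Psi_{\zeta\zeta}=0$ for $y\ne0$. As $\Psi$ is real, all its third derivatives in $\zeta,\bar\zeta$ vanish. Hence $\Psi=\Psi_{\mu,b}$. The choice of $\rho$ gives \eqref{norm}, which excludes $\mu=b=0$.
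\end{proof}

In particular the origin is not an atom of the limit. So $g^\sharp\le C|y|^{2N}$ near $0$, and $\sigma_k=O(\eta)$ for $k\le N$. For $k<N$, \eqref{rec} gives
$$\frac{\psi_{k+1}}{\psi_0}=-\frac{\sigma_k}{(k+1)(N-k)}+O(\eta^2).$$
For $k=N$ the left-hand side of \eqref{rec} vanishes. We obtain the key relation
\begin{equation}\label{key}
\sigma_N=\sum_{k=0}^{N-1}\frac{\sigma_k\,\sigma_{N-1-k}}{(k+1)(N-k)}+O(\eta^3).
\end{equation}

To use \eqref{key} we need to know that $g$ is invariant up to an error $O(\eta)$, also when $\mu=0$.

\begin{prop}\label{twist} We have $\eta+\theta\le C\rho^{m_0}$. If $\varphi=y^j\bar y^l$ with $j,l\in\mathbb Z$, $\al\nmid j-l$ and $|j+l|\le N$, then $\int\varphi g=O(\rho^{m_0})$. If $\kappa=\al=2m$, then $\rho^{-m}\int\varphi g$ converges to a limit that depends only on $\varphi$, $q$, $\mu$ and $b$.
\end{prop}

\begin{proof} Fix a small $r_0>0$ and let $\cA=\{r_0\le|y|\le1/r_0\}$. We take $r_0$ so small that the zeros of $\Psi$ lie in $\cA'=\{2r_0<|y|<1/(2r_0)\}$, and that $g^\sharp\le C\omega$ on $\operatorname{supp}K\setminus\cA'$ with $C$ independent of $r_0$. Put $\vartheta=\Pi\log\psi$, so that $2\Delta\vartheta=\Pi g$.

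\smallskip
{\em Step 1. A first-order system on $\cA$.} Let
$$A=\psi_\zeta,\qquad B=\psi_{\zeta\bar\zeta},\qquad \tau=\frac{\psi_{\zeta\zeta}-P_\zeta\psi_\zeta}{\psi}.$$
By \eqref{sigma},
$$8\pi\al^2y^{2N+1}\tau(y)=\int\frac{\mathfrak m(y')-yP_y(y)g(y')}{y-y'}\,dy'.$$
On bounded sets $\mathfrak m=yP_yg$, and $yP_y$ has Lipschitz constant $O(\eta)$. Hence $|\tau|\le C\eta$ on $\cA$, whether or not $g$ concentrates. Equation \eqref{loc} reads
\begin{equation}\label{det}
\psi B-|A|^2=\epsilon^2e^P .
\end{equation}
Differentiating it in $\zeta$, we find
\begin{equation}\label{sys}
\psi_\zeta=A,\qquad A_{\bar\zeta}=B,\qquad A_\zeta=P_\zeta A+\tau\psi,\qquad B_\zeta=P_\zeta B+\tau\bar A .
\end{equation}

Fix $y_0$ with $|y_0|=1/r_0$. Near $y_0$ the density $g$ is bounded, so $\psi\to\Psi$ in $C^1$. By \eqref{det}, $B^0:=B(y_0)$ is bounded and bounded away from $0$. Since $\psi$ and $B$ are real, \eqref{sys} prescribes all first derivatives of $(\psi,A,B)$. So Gronwall's lemma shows that these functions are bounded on $\cA$. Put
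$$A^0=A(y_0)+B^0\,\overline{(y^\al-y_0^\al)},\qquad \psi^0=\frac{\epsilon^2+|A^0|^2}{B^0}.$$
The function $\psi^0$ is invariant and $\psi^0_\zeta=A^0$. By \eqref{det} and \eqref{sys}, the differences $B-B^0$, $A-A^0$ and $\psi-\psi^0$ are $O(\eta)$ in $C^1(\cA)$. In particular $B\to1$, $A\to\overline{y^\al-b}$ in $C^1(\cA)$, and $\epsilon\to\mu$.

Since $\sqrt\psi=B^{-1/2}(\epsilon^2e^P+|A|^2)^{1/2}$, we also have $|\sqrt\psi-\sqrt{\psi^0}|\le C\eta$. Therefore
$$|\log(\psi/\psi^0)|\le C\eta\big(|A|^{-1}+|A^0|^{-1}\big).$$
The maps $A$ and $A^0$ converge in $C^1$ to a local diffeomorphism, so $|A|^{-1}$ and $|A^0|^{-1}$ are bounded in $L^{3/2}(\cA)$. As $\vartheta=\Pi\log(\psi/\psi^0)$, we conclude that
\begin{equation}\label{L32}
\|\vartheta\|_{L^{3/2}(\cA)}+\|\vartheta\|_{L^\infty(\cA\setminus\cA')}\le C\eta .
\end{equation}

\smallskip
{\em Step 2. The complement of $\cA$.} Let $\mathcal O=\R^2\setminus\cA$. For each $n$ the function $\vartheta$ is bounded. The differences of $\log\psi$ between points of an orbit of the rotation are differences of $\vartheta$. So \eqref{loc} and \eqref{K} give
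$$|\Pi g|\le C\omega\Big(\sup_{\mathcal O}|\vartheta|+\eta(1+|y|)^\al\Big)\quad\text{in }\mathcal O .$$
The Green potential in $\mathcal O$ of $(1+|y|)^\al\omega$ is bounded, and that of $\omega$ tends to $0$ uniformly as $r_0\to0$. For $r_0$ small, the maximum principle and \eqref{L32} yield $\sup_{\mathcal O}|\vartheta|\le C\eta$. Hence
$$|\Pi g|\le C\eta(1+|y|)^\al\omega\quad\text{outside }\cA'.$$

Take a smooth cut-off $\chi_\cA$ supported in $\cA$ and equal to $1$ on $\cA'$. Then
\begin{equation}\label{split}
\int\varphi g=\int\varphi\,\Pi g=2\int\vartheta\,\Delta(\chi_\cA\varphi)+\int(1-\chi_\cA)\varphi\,\Pi g=O(\eta).
\end{equation}
We apply this to $\varphi=y^j$, $1\le j\le N$, and note that $M-8\pi\al=O(\eta)$ by \eqref{sigma}. Then \eqref{hest} gives $\theta\le C\eta$, whence $\eta+\theta\le C\rho^{m_0}$.

\smallskip
{\em Step 3. The case $\kappa=\al=2m$.} Now $\rho^{-m}P\to q$ in $C^1_{\rm loc}$. So $\rho^{-m}\sigma$ converges in $L^1_{\rm loc}$ to
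\begin{equation}\label{s1}
\sigma^{(1)}(y)=\frac1{8\pi}\int\frac{y'q_y(y')}{y-y'}\,g_{\mu,b}(y')\,dy'.
\end{equation}
The functions $\rho^{-m}\Pi\psi$ are bounded in $C^1(\cA)$. Any uniform limit $\psi^{(1)}$ is real and twisted, and solves $y\cD\psi^{(1)}=\Pi(y\sigma^{(1)}\Psi)$. The difference of two such functions is a polynomial in $\zeta,\bar\zeta$, as in Lemma \ref{limit}. It is then both invariant and twisted, hence zero. So $\psi^{(1)}$ is determined by $q,\mu,b$.

Away from the zeros of $\Psi$ we have $\rho^{-m}\vartheta\to\psi^{(1)}/\Psi$ in $\cA$. By \eqref{L32} this convergence holds in $L^1(\cA)$. In $\mathcal O$, $\rho^{-m}\vartheta$ converges to a bounded solution of
$$2\Delta\vartheta^{(1)}=g_{\mu,b}(q-2\vartheta^{(1)}),\qquad \vartheta^{(1)}=\psi^{(1)}/\Psi\ \text{ on }\pa\mathcal O,$$
which is unique by the smallness used in Step 2. Outside $\cA'$, $\rho^{-m}\Pi g$ tends to $g_{\mu,b}(q-2\vartheta^{(1)})$, where $\vartheta^{(1)}=\psi^{(1)}/\Psi$ in $\cA$. We may thus pass to the limit in \eqref{split} by dominated convergence.
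\end{proof}

\begin{prop}\label{nec} If $\kappa<2m$, then
\begin{equation}\label{bal}
\al\Gamma_\kappa+\frac\kappa2\,q_{\frac\kappa2\frac\kappa2}\av{|y|^\kappa y^{-\al}}_{\mu,b}=0 .
\end{equation}
If $\kappa=\al=2m$, then $\Gamma+s_n$ converges to a number $\mathcal R(\mu,b)$ that depends only on $\mu$, $b$, $q$ and $q_{mm}$.
\end{prop}

\begin{proof} We have
$$-8\pi\sigma_N=\int_{|y|<r/\rho}y^{-N}P_y\,g+O(\rho^{2\al}).$$
Expand $P$ by \eqref{Q}. Extending the integral of any resulting monomial to $\R^2$ costs $O(\rho^{2\al})$. By Lemma \ref{limit} and Proposition \ref{twist}, the contributions to the right-hand side are as follows.
\begin{itemize}
\item $2\Re(\Gamma z^\al)$ and $p$ give $8\pi\al^2\rho^\al\big(\Gamma+o(1)+s(1+o(1))\big)$.
\item $q_{jj}|z|^{2j}$ gives $8\pi\al\,jq_{jj}\,\rho^{2j}\big(\av{|y|^{2j}y^{-\al}}_{\mu,b}+o(1)\big)$.
\item For $j\ne l$, $q_{jl}z^j\bar z^l$ gives $jq_{jl}\,\rho^{j+l}\int y^{j-\al}\bar y^lg$, which is $O(\rho^{j+l+m_0})$.
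\item The remainder in \eqref{Q} gives $O(\rho^{\al+1})$.
\item Since $\pa\hat h=\sum_{j=1}^Nc_jz^{j-1}+O(\theta|z|^N)$ with $c_j=O(\theta)$, and $y^{j-\al}$ is twisted, $\hat h$ gives $O(\rho^{2m_0+1}+\rho^{\al+m_0})$.
\end{itemize}
If $\kappa<2m$, then $\kappa<2m_0$, and $\sigma_N=O(\rho^{2m_0})$ by \eqref{key}. Dividing by $\rho^\kappa$ we obtain \eqref{bal}.

Let $\kappa=\al=2m$. Then $\rho^{-m}\sigma_k\to-\al\av{y^{-k}q_y}_{\mu,b}$. The terms with $j\ne l$ and $j+l=m$, divided by $\rho^\al$, converge by the last part of Proposition \ref{twist}. Dividing \eqref{key} by $\rho^\al$ gives the second assertion.
\end{proof}

\section{Proof of the theorems}

\subsection*{Proof of Theorem \ref{main1}} Let $t(\de,b)$ be given by Proposition \ref{red}, and let $\la(\de,b)$ be the number defined by \eqref{lam}. Since $M=8\pi\al+O(\de^{m_0})$, we have $\log\la(\de,b)=2\al\log\de+O(1)$. For $C$ large and $\la$ small, consider the continuous map
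$$(\de,b)\mapsto\big(\log\la(\de,b)-\log\la,\ -\de^{-\kappa}S_b(t(\de,b))\big)$$
on the cylinder $[C^{-1}\la^{1/(2\al)},C\la^{1/(2\al)}]\times\overline{D_R}$. By \eqref{redeq} and the hypothesis, the linear homotopy to
$$(\de,b)\mapsto(2\al\log\de-\log\la,\ \pa_bE(b))$$
has no zeros on the boundary. By Lemma \ref{rad}, $\pa_bE$ is a nonzero constant multiple of $\bar b$ on $|b|=R$. So the degree is nonzero. At a zero of the map we have $t=0$ and $\la(\de,b)=\la$, and $g$ solves \eqref{int}--\eqref{lam}. \qed

\subsection*{Proof of Theorem \ref{main2}} If $2m>\al$, then $\Lambda=\frac12|q_{\frac\al2\frac\al2}|$, and \eqref{bal} reads
\begin{equation}\label{bal2}
\Gamma=-\tfrac12q_{\frac\al2\frac\al2}\av{\bar\zeta/|\zeta|}_{\mu,b}.
\end{equation}
Hence $|\Gamma|\le\Lambda$.

Let $2m=\al$. We identify $\mathcal R$ by applying Proposition \ref{nec} to the solutions of Section 4. Fix $(\mu,b)$ satisfying \eqref{norm}. Choose positive numbers $\mu_n\to\mu$ and put $b_n=b/\mu_n$. For each $n$ apply Proposition \ref{red} at $b_n$, choosing first $R_0=R_{0,n}$ large and then $\de=\de_n$ small. We obtain a solution of \eqref{int} with $Q$ replaced by $Q+p_n$, where $p_n$ has the form \eqref{pn} with $s_n=t\de_n^{-\al}$ and $r_n=R_{0,n}\de_n$. By \eqref{redeq}, the choices can be made so that
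$$s_n+\Gamma+\pa_bE(b_n)\to0,\qquad \|g-g_{b_n}\|_{L^1}\to0,\qquad R_{0,n}\mu_n^{1/\al}\to\infty,$$
and so that $r_n\to0$ and $s_nr_n^m\to0$.

At the scale $\de_n\mu_n^{-1/\al}$ these solutions converge to $g_{\mu,b}$. By \eqref{norm} this scale is asymptotic to $\rho_n$. So all the conditions in \eqref{pn} hold, and Proposition \ref{nec} gives, along a subsequence,
$$\mathcal R(\mu,b)=-\lim_n\pa_bE(b_n).$$
Taking $(\mu,b)=(0,1)$, we see that $\pa_bE$ is bounded on the positive real axis. Hence $\Lambda<+\infty$ by Lemma \ref{rad}. Finally, a sequence of solutions of \eqref{eq} concentrating at $0$ has $s_n=0$. So $\Gamma=\mathcal R(\mu,b)$ for its limit $(\mu,b)$, and $|\Gamma|\le\Lambda$. \qed

\subsection*{Proof of Theorem \ref{th1} and of Corollaries \ref{cor1} and \ref{cor2}} If $\kappa=2m$, then $E$ is not constant by Lemma \ref{nonconst}. In particular $\Lambda>0$ when $\kappa=\al=2m$. If $\kappa<\min\{2m,\al\}$, then $E=q_{\frac\kappa2\frac\kappa2}\av{|y|^\kappa}_b$ is unbounded, so again it is not constant.

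Since $E$ is radial, the hypothesis of Theorem \ref{main1} holds for some $R$ whenever $\kappa<\al$. By \eqref{Lambda2} it also holds when $\kappa=\al$ and $|\Gamma|<\Lambda$. The estimates of Theorem \ref{main1} show that the resulting family satisfies \eqref{conc}, is simple, and has $\nu\to0$ uniformly away from $0$. Hence $v\to8\pi\al G(\cdot,0)$ and $u\to4\pi(N+2)G(\cdot,0)$ there. This proves (i). Part (ii) is Theorem \ref{main2}.

In Corollary \ref{cor1} we have $m^*=2<\al$ or $2m=2k+4<\al$, so $\Lambda=+\infty$. In Corollary \ref{cor2} we have $\Lambda=\frac18|\Delta\log a(0)|$ and $\Gamma=\frac12\pa^2\cV(0)$. \qed

\begin{rmk} When $\Delta\log a(0)\ne0$, the existence statements hold for $a\in C(\overline\Omega)\cap C^2(\Omega)$, the class used in \cite{D}. Truncate the sum in \eqref{z} at $k=1$. Then $Q=2\Re(cz^2)+q_{11}|z|^2+o(|z|^2)$, where $c=\Gamma$ if $N=1$ and $\Re(cy^2)$ is twisted if $N\ge2$. The proof of Proposition \ref{red} gives \eqref{redeq} with remainder $o(\de^2)$, which suffices.
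\end{rmk}

\subsection*{Proof of Theorem \ref{th2}} Here $\kappa<2m$. If $\kappa=\al$ and $\mu=0$, then \eqref{bal2} gives $|\Gamma|=\Lambda$, which is excluded.

If $\kappa<\al$, that is $m^*<\al$, then \eqref{bal} gives $\av{|\zeta|^{\kappa/\al}\zeta^{-1}}_{\mu,b}=0$. Suppose $b\ne0$. After a rotation we may take $b>0$. The real part of the integrand is odd in $\Re\zeta$ and positive for $\Re\zeta>0$. The measure \eqref{push} on that half-plane is larger than its reflection, so the average has positive real part, a contradiction. Hence $b=0$ and $\mu>0$.

In both cases every limit has $\mu>0$ and so has no atoms. Lemma \ref{tail} then shows that $|y|^2g$ is bounded. \qed

\subsection*{Proof of Proposition \ref{border}} For $a\equiv1$ take
$$v=2\log\frac{1+\mu^2}{\mu^2+|x|^{2\al}},\qquad \la=\frac{8\al^2\mu^2}{(1+\mu^2)^2},\qquad\mu\to0 .$$
For the second potential, $z=x$, $Q=|z|^2(z^\al+\bar z^\al)$ and $m_0=\al$. Suppose that a sequence concentrates at $0$. By \eqref{key}, $\sigma_N=O(\rho^{2\al})$. As in the proof of Proposition \ref{nec}, the contribution of $\hat h$ to $\sigma_N$ is also $O(\rho^{2\al})$. Since $\Re(z^{-N}\pa Q)\ge\al|z|^2$, it follows that
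$$\rho^{\al+2}\int_{|y|<r/\rho}|y|^2g=O(\rho^{2\al}).$$
By \eqref{norm} the integral is bounded away from $0$. This is impossible for $\al\ge3$. \qed

\appendix
\section{}

This appendix shows that the two terms in \eqref{E} never add up to a constant.

\begin{lemma}\label{nonconst} If $\kappa=2m$, then $E(b)$ is not constant.
\end{lemma}

\begin{proof} Put $s=\mu^2$ and $L=\log(1/s)$. By scaling, $E(\mu,b)=s^{m/\al}E(b/\mu)$. If $E$ were constant, we would have $E(\mu,b)=Cs^{m/\al}$, with $0<m/\al\le\frac12$.

Let $\cE_j$ be the class of functions of $s$, possibly with values in a Banach space, of the form
$$\sum_{i=0}^j(c_i+c_i's)L^i+O(s^2L^j)\qquad\text{as }s\to0.$$
Fix $b$ with $|b|=1$, and let $\beta_1,\dots,\beta_\al$ be the roots of $\beta^\al=b$. We shall prove that
\begin{equation}\label{L3}
E(\mu,b)-\frac1{3\al}\sum_{l=1}^\al\Big(\frac{\Delta q(\beta_l)}{4\al^2}\Big)^2s^2L^3\ \in\ \cE_2 .
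\end{equation}
Since $\Delta q\not\equiv0$, we can choose $b$ so that the sum is positive. The functions $L^i$, $s^{m/\al}$, $sL^i$ and $s^2L^3$ have pairwise different orders, all larger than $s^2L^2$. So \eqref{L3} is incompatible with $E(\mu,b)=Cs^{m/\al}$.

We write $\Psi,g,\phi$ for $\Psi_{\mu,b},g_{\mu,b},\phi_{\mu,b}$. Near each $\beta_l$ we use the coordinate $w=y^\al-b$, in which $\Psi=s+|w|^2$. For $\varphi\in C^4_c(D_1)$, the angular mean of $\varphi$ is $\varphi_0+\varphi_1|w|^2+O(|w|^4)$. Integrating, we find that
\begin{equation}\label{basic}
\int\frac{\varphi}{\Psi}\,dw\quad\text{and}\quad\int\frac{s\varphi}{\Psi^2}\,dw\quad\text{belong to }\cE_1,
\end{equation}
with bounds controlled by $\|\varphi\|_{C^4}$. Away from the $\beta_l$, $g/s$ is smooth in $s\geq0$. Hence $\av{|y|^{2m}}_{\mu,b}\in\cE_1$, and it remains to study $\int gq(\phi+q)$.

\smallskip
{\em Step 1. Away from the points $\beta_l$.} Put $f=-\Psi\phi/2$, $F_0=\Psi_y/\Psi$ and $F_1=-\phi_y/2$. Since $\cD\Psi=0$,
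$$\cD f/\Psi=y(\pa_yF_1+2F_0F_1)-NF_1 .$$
This function tends to $0$ at infinity. Using $\pa_{\bar y}F_0=g/8$, $\pa_{\bar y}F_1=g(\phi+q)/8$ and $yg_y=(N-2yF_0)g$, we find that its $\bar y$-derivative is $yq_yg/8$. So $\cD f=\sigma^{(1)}\Psi$, with $\sigma^{(1)}$ as in \eqref{s1}.

Fix a small $\e>0$ and let $\cA=\{\frac14\le|y|\le4,\ |y^\al-b|\ge\e\}$, a connected invariant set. By \eqref{basic}, $f_{\zeta\zeta}\in\cE_1$ with values in $C^n(\cA)$ for every $n$. As $f$ is real, the same holds for all its third derivatives in $\zeta,\bar\zeta$. Integrating along paths from a base point, we see that $f$ differs from an element of $\cE_1$ by a quadratic polynomial in $\zeta,\bar\zeta$. Applying $\Pi$ removes the polynomial. Thus $f$ and $\phi$ belong to $\cE_1$ with values in $C^n(\cA)$.

In $\{|y|<\frac12\}$ and in $\{|y|>2\}$ we have $g=O(s\omega)$. There $\phi$ differs from the bounded harmonic extension of its boundary values by $O(s(1+\sup|\phi|))$. Hence $\phi=\phi_0+\phi_1L+O(sL)$ with bounded $\phi_0,\phi_1$. Let $\chi_l=\chi(w/2\e)$, supported near $\beta_l$. Since $g$ carries a factor $s$, we conclude that
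$$\int\Big(1-\sum_l\chi_l\Big)gq(\phi+q)\,dy\in\cE_1 .$$

\smallskip
{\em Step 2. Near $\beta_l$.} Let $k=(\chi_lq)_{w\bar w}$, so that $k(0)=\Delta q(\beta_l)/(4\al^2)$. By \eqref{phi},
$$\int\chi_lq\,g(\phi+q)\,dy=-\int\phi\,\Delta(\chi_lq)\,dy=8\int\frac{kf}{\Psi}\,dw .$$
In terms of $f$, equation \eqref{phi} is $\Psi f_{w\bar w}-wf_w-\bar wf_{\bar w}+f=sq$. Applying $\pa_w\pa_{\bar w}$ gives
$$\Psi\,\pa_w^2\pa_{\bar w}^2f=s\,q_{w\bar w}.$$
Let $\Theta=\frac1\pi(|w|^2\log|w|^2)*(k/\Psi)$, so that $\pa_w^2\pa_{\bar w}^2\Theta=k/\Psi$. Then $f-s\Theta$ is biharmonic in $|w|<2\e$. By Step 1 and \eqref{basic}, it belongs to $\cE_1$ with values in $C^n(\e\le|w|\le4\e)$. By the Dirichlet problem for $\Delta^2$, the same holds in $C^4(|w|\le4\e)$. Using \eqref{basic} again,
\begin{equation}\label{Jdef}
\int\frac{kf}{\Psi}\,dw-sJ(s)\in\cE_2,\qquad J(s)=\int\frac{k\Theta}{\Psi}\,dw .
\end{equation}

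\smallskip
{\em Step 3. Expansion of $J$.} The kernel is symmetric, and $s\Psi^{-2}=\pi\de_0+\pa_w\pa_{\bar w}\log(1+s/|w|^2)$. Therefore
$$sJ'(s)=-2\int\frac{sk\Theta}{\Psi^2}=-2\pi k(0)\Theta(0)-2\int(k\Theta)_{w\bar w}\log\Big(1+\frac s{|w|^2}\Big)dw .$$
We have $\Theta(0)=\frac1\pi\int k\log|w|^2+O(sL^2)$, and $|\Theta|+|\nabla\Theta|=O(L)$ in $D_1$. Moreover $\Theta_{w\bar w}=\frac1\pi(\log|w|^2+2)*(k/\Psi)$. Replacing $k$ by $k(0)\mathbf 1_{D_1}$ and writing $\varrho=|w|^2$, we get
$$\Theta_{w\bar w}=k(0)\int_0^1\frac{\log\max\{\varrho,\varrho'\}}{s+\varrho'}\,d\varrho'+O(L)=O(L^2).$$
Since $\int_{D_1}\log(1+s/|w|^2)=O(sL)$ and $\int_{D_1}|w|\log(1+s/|w|^2)=O(s)$, it follows that, up to $O(sL^2)$,
$$\int(k\Theta)_{w\bar w}\log\Big(1+\frac s{|w|^2}\Big)dw=\pi k(0)^2\int_0^1\!\!\int_0^1\log\Big(1+\frac s\varrho\Big)\frac{\log\max\{\varrho,\varrho'\}}{s+\varrho'}\,d\varrho'\,d\varrho .$$
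With $\varrho=e^{-u}$ and $\varrho'=e^{-u'}$, the double integral equals
$$-s\int_0^L\!\!\int_0^L\min\{u,u'\}\,du\,du'+O(sL^2)=-\tfrac13sL^3+O(sL^2).$$
Thus $sJ'=c+\frac{2\pi}3k(0)^2sL^3+O(sL^2)$ for a constant $c$, and
$$J(s)=c'-cL+\tfrac{2\pi}3k(0)^2sL^3+O(sL^2).$$
We insert this in \eqref{Jdef}, multiply by $8/(16\pi\al)$ and sum over $l$. Together with Step 1, this proves \eqref{L3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. Partial Differential Equations 6 (1998), 1--38.

\bibitem{BT1} D. Bartolucci, G. Tarantello, \emph{Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory}, Comm. Math. Phys. 229 (2002), 3--47.

\bibitem{BT2} D. Bartolucci, G. Tarantello, \emph{Asymptotic blow-up analysis for singular Liouville type equations with applications}, J. Differential Equations 262 (2017), 3887--3931.

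\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{D} T. D'Aprile, \emph{Blow-up phenomena for the Liouville equation with a singular source of integer multiplicity}, J. Differential Equations 266 (2019).

\bibitem{DW} T. D'Aprile, J. Wei, \emph{Bubbling solutions for the Liouville equation with a singular source: non-simple blow-up}, J. Funct. Anal. 279 (2020).

\bibitem{DWZc} T. D'Aprile, J. Wei, L. Zhang, \emph{On the construction of non-simple blow-up solutions for the singular Liouville equation with a potential}, arXiv:2307.15811.

\bibitem{DWZ0} T. D'Aprile, J. Wei, L. Zhang, \emph{High order vanishing theorems for nonsimple blowup solutions of singular Liouville equation}, arXiv:2409.14463.

\bibitem{DWZ1} T. D'Aprile, J. Wei, L. Zhang, \emph{Second order classification for singular Liouville equations with a coefficient function}, arXiv:2603.11735.

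\bibitem{DWZ2} T. D'Aprile, J. Wei, L. Zhang, \emph{Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations}, arXiv:2610.10968.

\bibitem{DEM1} M. del Pino, P. Esposito, M. Musso, \emph{Two-dimensional Euler flows with concentrated vorticities}, Trans. Amer. Math. Soc. 362 (2010), 6381--6395.

\bibitem{DEM2} M. del Pino, P. Esposito, M. Musso, \emph{Nondegeneracy of entire solutions of a singular Liouville equation}, Proc. Amer. Math. Soc. 140 (2012), 581--588.

\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. Partial Differential Equations 24 (2005), 47--81.

\bibitem{EGT} A. Eremenko, A. Gabrielov, V. Tarasov, \emph{Metrics with conic singularities and spherical polygons}, Illinois J. Math. 58 (2014), 739--755.

\bibitem{E} P. Esposito, \emph{Blowup solutions for a Liouville equation with singular data}, SIAM J. Math. Anal. 36 (2005), 1310--1345.

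\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.

\bibitem{KL} T.-J. Kuo, C.-S. Lin, \emph{Estimates of the mean field equations with integer singular sources: non-simple blowup}, J. Differential Geom. 103 (2016), 377--424.

\bibitem{NS} K. Nagasaki, T. Suzuki, \emph{Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities}, Asymptotic Anal. 3 (1990), 173--188.

\bibitem{PT} J. Prajapat, G. Tarantello, \emph{On a class of elliptic problems in $\R^2$: symmetry and uniqueness results}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 967--985.

\bibitem{WZ1} J. Wei, L. Zhang, \emph{Vanishing estimates for Liouville equation with quantized singularities}, Proc. Lond. Math. Soc. 124 (2022).

\bibitem{WZ2} J. Wei, L. Zhang, \emph{Laplacian vanishing theorem for quantized singular Liouville equation}, arXiv:2202.10825.

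\end{thebibliography}

\end{document}
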